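# Tight Approximability of Reconfiguration Problems on Submodular Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

In *submodular reconfiguration*, one set is transformed into another by elementary steps, and the goal is to maximize the smallest value that a submodular function $f:2^{[n]}\to\mathbb R_+$ takes along the way. Ohsaka and Matsuoka (WSDM 2022) introduced three such problems. They gave a $\frac12$-approximation for the monotone problem, a $\frac1n$-approximation for one unconstrained problem, and left the other open. This paper determines the approximation threshold of all three in the value oracle model:

- For the monotone problem, we give a deterministic $(1-\frac\kappa4)$-approximation, where $\kappa\le1$ is the total curvature.
- For the unconstrained problem with jumps, additions, and removals, we give a deterministic $\frac12$-approximation.
- For the unconstrained problem with additions and removals only, we give a randomized $(\frac12-\epsilon)$-approximation.
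- We prove that exceeding $1-\frac\kappa4$, $\frac12$, and $\frac12$, respectively, by any constant requires exponentially many oracle calls.

## 1 Introduction

This paper is concerned with the following question:

> *How much value must be given up when one good solution is turned into another, one element at a time?*

Ohsaka and Matsuoka [11] formalized it for submodular objectives, with two applications in mind.

**Replacing a Seed Set.** An advertiser moves from one group of $k$ influential users to another by exchanging one user per step, and wants the influence to stay high. The objective is monotone, and the problem is called MaxMSReco.

**Refreshing a Recommendation List.** A service edits a list of items gradually and wants it to stay diverse. The objective need not be monotone. The problem is called MaxUSReco[tar] if each step adds or removes an item, and MaxUSReco[tjar] if exchanges are also allowed.

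The bounds in [11] are far apart (Table 1), and that paper ends with two open questions. The first asks for any approximation algorithm for MaxUSReco[tar]. The second asks for tight factors, and conjectures a constant factor for MaxUSReco[tjar]. We answer both.

**Table 1: Previous and new approximation bounds.**

| problem | algorithm [11] | hardness [11] | §4 approximability | §5 inapproximability |
|---|---|---|---|---|
| MaxMSReco | $\max\{\frac12,(1-\kappa)^2\}$ | no FPTAS unless P = PSPACE | $1-\frac\kappa4$ (Thm. 4.2) | $1-\frac\kappa4+\epsilon$ (Thm. 5.2) |
| MaxUSReco[tjar] | $\frac1n$ | $\frac56+\epsilon$ | $\frac12$ (Thm. 4.4) | $\frac12+\epsilon$ (Thm. 5.3) |
| MaxUSReco[tar] | open | $\frac56+\epsilon$ | $\frac12-\epsilon$ (Thm. 4.6) | $\frac12+\epsilon$ (Thm. 5.3) |

### 1.1 Our Contributions

**Approximability (§4).** Our algorithms for MaxMSReco and MaxUSReco[tjar] are deterministic, make quadratically many oracle calls, and attain the thresholds exactly. Their guarantees hold against the smaller endpoint value, which is an upper bound on the optimum.

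No such guarantee exists for MaxUSReco[tar], where the optimum can be $0$ while both endpoints have value $1$ [11]. Our third algorithm is therefore compared directly with an unknown optimal sequence, which may be exponentially long. Its running time is a fixed polynomial in $n$ times a factor doubly exponential in $\mathrm{poly}(1/\epsilon)$.

**Inapproximability (§5).** One family of instances gives matching bounds for all three problems and every positive curvature. The bounds apply to randomized algorithms and need no complexity assumption.

## 2 Related Work

**Reconfiguration Problems.** The general framework is due to Ito et al. [10]. Since [11], constant-factor PSPACE-hardness has been established for many reconfiguration problems [7, 8]. For Maxmin 2-CSP Reconfiguration the threshold is $\frac12$: Guruswami et al. [7] gave a $(\frac12-\epsilon)$-approximation, and Hirahara and Ohsaka [9] proved matching PSPACE-hardness. The algorithm of [7] treats high-degree variables separately, and §4.4 makes a similar division. These results concern explicitly given constraints and do not cover general submodular functions.

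**Submodular Maximization with Bounded Recourse.** The closest recent work is by Balkanski et al. [2]. They maintain a solution for a monotone submodular function under a known arrival order, with few changes per arrival. With unlimited computation, they show that the optimal deterministic ratio is $\frac34$. Their algorithm rounds fractional transition paths by exhaustive search, with an $\epsilon$ loss. Their hard instance moves from the rows of a grid to its columns; the $2\times2$ case appears in [11].

The constant $\frac34$ for monotone transitions is thus not new. Theorem 4.2 attains it without loss, for every $k$, in polynomial time, and refines it by curvature. Theorem 5.2 shows that it cannot be beaten even when a nearly lossless sequence exists, which the grid does not show. Aggarwal [1] obtains ratio $1-1/\mathrm e-\epsilon$ in the model of [2] with polynomially many queries, using transitions between specially constructed endpoints.

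**Techniques from Submodular Optimization.** We use Edmonds' modular lower bounds [4] in §4.2. In §4.4 we adapt the double greedy algorithm of Buchbinder et al. [3] and its hybrid analysis, after a preprocessing step modeled on the junta construction of Feldman and Vondrák [6]. In §5 we use the hidden-partition argument of Feige, Mirrokni, and Vondrák [5] and the smoothing method of Vondrák [12].

## 3 Problem Formulation

**Preliminaries.** Let $N\triangleq[n]$. We write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$, and $f(e\mid S)\triangleq f(S+e)-f(S)$. A function is *submodular* if $f(e\mid S)\ge f(e\mid T)$ whenever $S\subseteq T$ and $e\notin T$. In that case $\bar f(S)\triangleq f(N\setminus S)$ is also submodular. Input functions are nonnegative and given by a value oracle. Arithmetic on oracle answers and biased coin flips take unit time.

The *total curvature* of a monotone submodular $f$ is the least $\kappa\in[0,1]$ such that $f(e\mid N-e)\ge(1-\kappa)f(\{e\})$ for all $e$. It follows that

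$$f(e\mid S)\ge(1-\kappa)f(e\mid T)\quad\text{whenever } e\notin S\cup T.\tag{1}$$

**Optimization Problems.** A **tj** step exchanges an element of the current set for an element outside it. A **tar** step adds or removes one element. A **tjar** step is either of these. A *reconfiguration sequence* $\mathcal S$ from $X$ to $Y$ proceeds by such steps, and its *value* is $f(\mathcal S)\triangleq\min_{S\in\mathcal S}f(S)$.

**Problem 3.1** (MaxMSReco [11]). Given a monotone submodular $f$ and $X,Y\subseteq N$ of size $k$, find a tj sequence from $X$ to $Y$ of maximum value.

**Problem 3.2** (MaxUSReco[tar] and MaxUSReco[tjar] [11]). Given a submodular $f$ and $X,Y\subseteq N$, find a tar (resp. tjar) sequence from $X$ to $Y$ of maximum value.

We denote the optimal value by $\mathsf{OPT}$ and put $v\triangleq\min\{f(X),f(Y)\}$. Clearly $\mathsf{OPT}\le v$.

## 4 Approximability

### 4.1 Greedy Chains

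Let $g$ be a real-valued submodular function and let $A\subsetneq B$. The *greedy chain* $A=C_0\subset\dots\subset C_d=B$ adds at each step an element $e_j\in B\setminus C_{j-1}$ maximizing $g(e_j\mid C_{j-1})$. Computing it takes $O(d^2)$ evaluations.

**Lemma 4.1.** *For every $j$, we have $g(C_j)\ge(1-\frac jd)g(A)+\frac jd\,g(B)$.*

*Proof.* Since $g(e_{j+1}\mid C_j)\le g(e_{j+1}\mid C_{j-1})\le g(e_j\mid C_{j-1})$, the sequence $g(C_j)$ is concave. ∎

A *zigzag* is a sequence of sets in which, of any two consecutive sets, one contains the other. Its value is its minimum $f$-value. Every tar sequence is a zigzag. Conversely, inserting greedy chains refines any zigzag into a tar sequence of the same value.

### 4.2 $(1-\frac\kappa4)$-Approximation Algorithm for MaxMSReco

Assume $X\ne Y$. Let $P\triangleq X\setminus Y=\{x_1,\dots,x_m\}$, and let $X\cap Y=T_0\subset\dots\subset T_m=Y$ be the greedy chain of $f$. For $U\subseteq P$, define

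$$w_j(x_i)\triangleq f(x_i\mid T_j\cup\{x_1,\dots,x_{i-1}\}),\qquad \ell_j(U)\triangleq f(T_j)+\sum_{x\in U}w_j(x).$$

Submodularity gives $w_j\ge w_{j+1}$ and

$$\ell_j(U)\le f(T_j\cup U),\quad\text{with equality for }U\in\{\emptyset,P\}.\tag{2}$$

Algorithm 1 brings in the elements of $Y$ in greedy order. Before each one, it chooses afresh which elements of $P$ to hold. Put $\theta\triangleq(1-\frac\kappa4)v$.

> **Algorithm 1.** Start at $X$ and set $V_0\leftarrow P$. For $j=0,\dots,m-1$:
> 1. Find $U_j\subseteq P$ of size $m-j$ and $z_j\in U_j$ with $\ell_j(U_j)\ge\theta$ and $\ell_{j+1}(U_j-z_j)\ge\theta$.
> 2. Pair $V_j\setminus U_j$ with $U_j\setminus V_j$ arbitrarily. Move from $T_j\cup V_j$ to $T_j\cup U_j$ by making these exchanges in nonincreasing order of the change they cause in $\ell_j$.
> 3. Set $V_{j+1}\leftarrow U_j-z_j$ and jump to $T_{j+1}\cup V_{j+1}$.

**Theorem 4.2.** *Algorithm 1 runs in polynomial time, makes $O(n+k^2)$ oracle calls, and returns a tj sequence of length at most $k^2$ and value at least $(1-\frac\kappa4)\min\{f(X),f(Y)\}$. In particular, it is a $\frac34$-approximation algorithm for MaxMSReco.*

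The main point is that the two requirements of Step 1 can be met together.

**Lemma 4.3.** *A pair $(U_j,z_j)$ as in Step 1 exists and can be computed from $\ell_j$, $\ell_{j+1}$, and $\theta$ in polynomial time.*

*Proof.* Let $\rho\triangleq f(X\cap Y)\in[0,v]$. Lemma 4.1 gives $f(T_i)-\rho\ge\frac im(v-\rho)$ for every $i$. Summing (1) along the chain gives $f(T_i\cup P)\ge f(X)+(1-\kappa)(f(T_i)-\rho)$.

For $s\in[0,1]$, put $\ell^s\triangleq(1-s)\ell_j+s\ell_{j+1}$, $w^s\triangleq(1-s)w_j+sw_{j+1}$, and $t\triangleq(j+s)/m$. By the equality cases of (2),

$$\ell^s(\emptyset)\ge\rho+t(v-\rho),\qquad \ell^s(P)\ge v+(1-\kappa)t(v-\rho).$$

Hence

$$t\,\ell^s(\emptyset)+(1-t)\,\ell^s(P)\ge v-\kappa t(1-t)(v-\rho)\ge\theta.$$

Call an ordering of $P$ *$s$-sorted* if $w^s$ is nonincreasing along it. Given an ordering, let $U$ consist of its first $m-j$ elements, and let $z$ be the last of these. For an $s$-sorted ordering,

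$$\begin{aligned}(1-s)\ell_j(U)+s\,\ell_{j+1}(U-z)&=\ell^s(U-z)+(1-s)w_j(z)\\&\ge\ell^s(U-z)+(1-s)w^s(z)\\&\ge t\,\ell^s(\emptyset)+(1-t)\,\ell^s(P)\ \ge\ \theta.\end{aligned}\tag{3}$$

The second inequality holds because the linearly interpolated prefix sums of $w^s$ are concave, and we evaluate them at position $m-j-s=(1-t)m$. So every $s$-sorted ordering satisfies at least one of

$$\text{(a) }\ \ell_j(U)\ge\theta,\qquad\text{(b) }\ \ell_{j+1}(U-z)\ge\theta.$$

It satisfies (a) if $s=0$, and (b) if $s=1$.

We now sweep $s$ from $0$ to $1$. Cut $[0,1]$ at the $O(m^2)$ points where two distinct linear functions $s\mapsto w^s(x)$ meet. Each resulting closed interval has an ordering that is sorted throughout it. At a cut point $s$, the orderings of the two neighboring intervals disagree only on pairs tied under $w^s$. Bubble sort therefore transforms one into the other through $s$-sorted orderings. This yields a polynomially long list of orderings, each satisfying (a) or (b), in which neighbors differ by an adjacent transposition. The first satisfies (a) and the last satisfies (b).

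Take the earliest ordering satisfying (b). If it is first in the list, it also satisfies (a). Otherwise its predecessor satisfies (a) but not (b), so the transposition between them changed the prefix of size $m-j-1$. An adjacent transposition changes only one prefix set. Thus $U$ is unchanged, and (a) still holds. ∎

*Proof of Theorem 4.2.* We have $\ell_0(V_0)=f(X)\ge\theta$, and Step 1 ensures $\ell_j(U_j)\ge\theta$ and $\ell_{j+1}(V_{j+1})\ge\theta$. As $\ell_j$ is modular, its values during Step 2 form a concave sequence, so they are all at least $\theta$. By (2), every visited set has $f$-value at least $\theta$. The last set is $T_m\cup V_m=Y$.

Round $j$ makes at most $j+1$ steps, so the length is at most $m(m+1)/2\le k^2$. The oracle is needed only for $\kappa$, the chain, and the weights. ∎

### 4.3 $\frac12$-Approximation Algorithm for MaxUSReco[tjar]

Assume $v>0$, as otherwise every sequence is optimal. Define

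$$\theta\triangleq\frac{f(X)f(Y)}{f(X)+f(Y)}\ge\frac v2,\qquad h\triangleq f-\theta,\qquad h^-\triangleq\max\{0,-h\}.$$

A pair of sets $(A,B)$ is *safe* if

$$h(A)\ge0,\qquad h(B)\ge0,\qquad h(A)\,h(B)\ge h^-(A\cap B)\,h^-(A\cup B).$$

This condition is symmetric in $A$ and $B$. The pair $(X,Y)$ is safe because $h(X),h(Y)\ge0$, $h(X)h(Y)=\theta^2$, and $h^-\le\theta$. Algorithm 2 moves the two sets toward each other while keeping the pair safe.

> **Algorithm 2.** Set $(A,B)\leftarrow(X,Y)$. Whenever $A\cap B$ or $A\cup B$ has $h\ge0$, join $A$ and $B$ through that set by greedy chains and stop.
> 1. Apply Lemma 4.5 to $(A,B)$, and move both sets to the new pair along greedy chains of $f$.
> 2. Do the same with the roles of $A$ and $B$ exchanged.
> 3. Join $A$ and $B$ by one tj step.

**Theorem 4.4.** *Algorithm 2 runs in polynomial time, makes $O(n^2)$ oracle calls, and returns a tjar sequence of value at least $\frac{f(X)f(Y)}{f(X)+f(Y)}$. The sequence has length at most $|X\triangle Y|$ and contains at most one tj step. In particular, it is a $\frac12$-approximation algorithm for MaxUSReco[tjar].*

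**Lemma 4.5.** *Let $(A,B)$ be safe with $h(A\cap B)<0$ and $h(A\cup B)<0$. With $O(n^2)$ oracle calls we can find a safe pair $(A',B')$ such that*

$$A\subseteq A'\subseteq A\cup B,\quad A\cap B\subseteq B'\subseteq B,\quad A'\setminus B'=A\setminus B,\quad |B'\setminus A'|=1.$$

*Proof.* Put $a\triangleq h(A)$ and $c\triangleq-h(A\cap B)>0$. Safety forces $a>0$. The function

$$g(C)\triangleq c\,h(A\cup C)+a\,h(C)$$

is submodular. We have $g(A\cap B)=0$, and $g(B)\ge0$ by safety. By Lemma 4.1, $g$ is nonnegative on its greedy chain $C_0\subset\dots\subset C_d$ from $A\cap B$ to $B$.

Let $j$ be the least index with $h(C_j)\ge0$. It exists and is positive. Set $A'\triangleq A\cup C_{j-1}$ and $B'\triangleq C_j$. The four set relations hold, and $A'\cap B'=C_{j-1}$ and $A'\cup B'=A\cup C_j$.

From $g(C_{j-1})\ge0$ and $h(C_{j-1})<0$, we get $h(A')\ge\frac ac\,h^-(A'\cap B')$. From $g(C_j)\ge0$ and $h(C_j)\ge0$, we get $h(B')\ge\frac ca\,h^-(A'\cup B')$. Multiplying these shows that $(A',B')$ is safe. ∎

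*Proof of Theorem 4.4.* Every chain that is traversed has endpoints with $h\ge0$, so it has value at least $\theta$. After Step 1 we have $|B\setminus A|=1$. Step 2 preserves this and makes $|A\setminus B|=1$, so Step 3 is valid. Each element of $X\triangle Y$ changes its membership exactly once, and no other element changes. ∎

### 4.4 $(\frac12-\epsilon)$-Approximation Algorithm for MaxUSReco[tar]

**Theorem 4.6.** *For every $\epsilon>0$, there is a randomized algorithm running in time $2^{2^{O(1/\epsilon^3)}}\mathrm{poly}(n)$ that returns a tar sequence of value at least $(\frac12-\epsilon)\mathsf{OPT}$ with probability at least $\frac23$.*

The algorithm sets aside a bounded set $J$ of influential elements and runs double greedy on the rest. This produces a shrinking interval of sets $[L_t,U_t]$, onto which the analysis projects an entire near-optimal zigzag. If an end of the interval becomes valuable, it joins the projections of $X$ and $Y$. If not, the projected zigzag keeps about half of its value and finally varies only on $J$, where we can search exhaustively.

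It suffices to achieve the factor $\frac12-8\epsilon$, where $q\triangleq1/\epsilon\ge16$ is an integer. Put $\delta_i\triangleq\epsilon^2/(16(i+3))$. Algorithm 3 is designed for the case $\mathsf{OPT}\ge1$; we deal with scaling at the end.

> **Algorithm 3.**
> 1. Create empty *lower buffers* $A_1,\dots,A_{5q}$ and *upper buffers* $B_1,\dots,B_{5q}$, and let $J$ denote their current union. Call $A_i$ *open* if $f(A_i)<1$, and $B_i$ *open* if $\bar f(B_i)<1$.
> 2. While some $e\notin J$ has $f(e\mid A_i)>\delta_{|J|}$ for an open $A_i$, or $\bar f(e\mid B_i)>\delta_{|J|}$ for an open $B_i$, insert $e$ into one such buffer. Afterwards set $\delta\leftarrow\delta_{|J|}$.
> 3. Write $N\setminus J=\{e_1,\dots,e_p\}$ and set $(L_0,U_0)\leftarrow(\emptyset,N)$. For $t=1,\dots,p$:
>    - Let $a\leftarrow f(e_t\mid L_{t-1})$ and $b\leftarrow-f(e_t\mid U_{t-1}-e_t)$.
>    - If $a,b\in(0,2\delta]$, accept $e_t$ with probability $\frac a{a+b}$. Otherwise accept it if and only if $a\ge b$.
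>    - Set $(L_t,U_t)$ to $(L_{t-1}+e_t,U_{t-1})$ on acceptance, and to $(L_{t-1},U_{t-1}-e_t)$ on rejection.
> 4. Write $S[t]\triangleq(S\cup L_t)\cap U_t$. Let $\mathcal F$ consist of all $A_i$, $N\setminus B_i$, $L_t$, $U_t$, and all sets that agree outside $J$ with some $X[t]$ or $Y[t]$, for $0\le t\le p$.
> 5. By a bottleneck path computation, find a zigzag of maximum value from $X$ to $Y$ within $\mathcal F$. Refine it into a tar sequence.

Step 5 is well defined because $\langle X,\emptyset,Y\rangle$ lies in $\mathcal F$.

**Lemma 4.7.** *We have $|J|\le2^{O(1/\epsilon^3)}$.*

*Proof.* Charge each insertion the threshold in force at that time. The value of a buffer starts nonnegative and is below $1$ just before its last insertion. Its earlier insertions are therefore charged less than $1$ in total, and its last is charged at most $1$. Thus $\sum_{i<|J|}\delta_i\le20q$, which gives $\ln\frac{|J|+3}3\le320q^3$. ∎

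Call $S$ *regular* if it contains an open lower buffer and is disjoint from an open upper buffer. This property depends only on $S\cap J$. If $A_i$ and $B_j$ witness it, then for every $e\notin J$,

$$-\delta\le-\bar f(e\mid B_j)\le f(e\mid S-e)\le f(e\mid A_i)\le\delta.\tag{4}$$

The next lemma lets us make a whole zigzag regular at little cost. Say that a set $D$ *harms* $S$ if $f(S\cup D)<(1-\epsilon)f(S)$.

**Lemma 4.8.** *Let $f$ be nonnegative and submodular, and let $D_1,\dots,D_d$ be pairwise disjoint.*

1. *Any set $S$ is harmed by $D_i$ for fewer than $q$ indices $i$.*
2. *Let $d\ge3q$, and let $\langle O_0,\dots,O_r\rangle$ be a zigzag of value $w$. There is a zigzag of value at least $(1-\epsilon)^2w$ from some $O_0\cup D_i$ to some $O_r\cup D_{i'}$, each member of which is the union of some $O_t$ with one or two of the $D_j$.*

*Proof.* (1) Let $I\neq\emptyset$ be the set of harmful indices. By submodularity,

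$$0\le f\Big(S\cup\bigcup_{i\in I}D_i\Big)\le f(S)+\sum_{i\in I}\big(f(S\cup D_i)-f(S)\big)<(1-\epsilon|I|)f(S).$$

Hence $|I|<q$.

(2) Start at $O_0\cup D_i$, where $D_i$ does not harm $O_0$. Suppose we have reached $O_{t-1}\cup D_i$, where $D_i$ does not harm $O_{t-1}$. By (1), some $D_j$ harms none of $O_{t-1}\cup D_i$, $O_{t-1}$, and $O_t$. Continue with $O_{t-1}\cup D_i\cup D_j$, then $O_{t-1}\cup D_j$, then $O_t\cup D_j$. ∎

For regular sets, the double greedy inequality of [3], which holds in expectation, nearly holds with high probability.

**Lemma 4.9.** *Fix a regular set $S$. With probability at least $1-\exp(-|J|-3)$, we have for all $t$*

$$f(S[t])\ge f(S)-\epsilon-(\tfrac12+\epsilon)\big(f(L_t)+f(U_t)\big).\tag{5}$$

*Proof.* Condition on the first $t-1$ rounds, and let $d\triangleq f(e_t\mid S[t-1]-e_t)$. Submodularity gives $-b\le d\le a$, so $a+b\ge0$. Since $S[t-1]$ is regular, (4) gives $|d|\le\delta$.

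The difference $f(S[t])-f(S[t-1])$ equals $d$ if $e_t\notin S$ is accepted, $-d$ if $e_t\in S$ is rejected, and $0$ otherwise. Let $\Gamma_t$ be the increase of $f(L)+f(U)$ in this round, which is $a$ on acceptance and $b$ on rejection. Define

$$\Delta_t\triangleq f(S[t])-f(S[t-1])+(\tfrac12+\epsilon)\Gamma_t,\qquad\lambda\triangleq\frac{\epsilon}{16\delta}.$$

We claim that $\mathbb E[\exp(-\lambda\Delta_t)]\le1$. There are two cases.

1. *The round is deterministic.* Suppose $e_t$ is accepted; rejection is symmetric. Then $\Gamma_t=a\ge\max\{b,0\}$. Either $a>2\delta$, so that $d\ge-a/2$, or $b\le0$, so that $d\ge0$. In both cases $\Delta_t\ge0$.

2. *The round is random.* Let $\mu\triangleq\max\{a,b\}\le2\delta$. Whether or not $e_t\in S$, the expectation of $f(S[t])-f(S[t-1])$ is at least $-\frac{ab}{a+b}$. Also $\mathbb E[\Gamma_t]=\frac{a^2+b^2}{a+b}\ge\max\{\frac{2ab}{a+b},\frac\mu2\}$. Hence $\mathbb E[\Delta_t]\ge\epsilon\mu/2$. Moreover $|\Delta_t|\le2\mu$ and $\lambda\mu\le\epsilon/8$. Using $\exp(-x)\le1-x+x^2$ for $|x|\le1$, we get
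$$\mathbb E[\exp(-\lambda\Delta_t)]\le1-\lambda\epsilon\mu/2+4\lambda^2\mu^2\le1.$$

Thus $\exp(-\lambda\sum_{s\le t}\Delta_s)$ is a nonnegative supermartingale starting at $1$. By the maximal inequality, $\sum_{s\le t}\Delta_s$ ever falls below $-\epsilon$ with probability at most $\exp(-\lambda\epsilon)=\exp(-|J|-3)$. Since $\sum_{s\le t}\Gamma_s\le f(L_t)+f(U_t)$, (5) follows. ∎

**Lemma 4.10.** *If $\mathsf{OPT}\ge1$, then Algorithm 3 returns a sequence of value at least $\frac12-7\epsilon$ with probability at least $\frac23$.*

*Proof.* We exhibit a suitable zigzag in $\mathcal F$. Suppose at least $2q$ lower buffers are not open. By Lemma 4.8(1), one of them, say $A_i$, harms neither $X$ nor $Y$. Then $\langle X,X\cup A_i,A_i,Y\cup A_i,Y\rangle$ has value at least $1-\epsilon$. If at least $2q$ upper buffers are not open, the same argument for $\bar f$ gives $\langle X,X\setminus B_i,N\setminus B_i,Y\setminus B_i,Y\rangle$.

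So assume that at least $3q$ buffers of each kind are open. Apply Lemma 4.8(2) to an optimal sequence and the open lower buffers. Apply it again to $\bar f$, the complements of the resulting sets, and the open upper buffers, and then complement back. Since all buffers are disjoint, we obtain a zigzag

$$\langle X,\ X\cup A_i,\ Z_0,\dots,Z_r,\ Y\cup A_{i'},\ Y\rangle$$

of value at least $(1-\epsilon)^4\ge1-4\epsilon$ in which every $Z_j$ is regular. Outside $J$, the set $Z_0$ agrees with $X$ and $Z_r$ agrees with $Y$. This zigzag does not depend on the coins of Step 3. It remains to join $Z_0$ to $Z_r$ within $\mathcal F$.

Mark $Z_0$, $Z_r$, and one $Z_j$ for each intersection $Z_j\cap J$ that occurs. By Lemma 4.9, all marked sets satisfy (5), except with probability at most

$$(2^{|J|}+2)\exp(-|J|-3)\le3\exp(-3)<\tfrac13.$$

Assume they do. Every marked $S$ then satisfies

$$f(S[t])\ge\tfrac12-6\epsilon\quad\text{whenever } f(L_t)<\tfrac12\text{ and }f(U_t)<\tfrac12.\tag{6}$$

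1. *Some $L_t$ or $U_t$ has value at least $\frac12$.* Take the least such $t$, and call that set $W$. Since $L_t\subseteq S[t]\subseteq U_t$ for every $S$,
$$\langle Z_0[0],\dots,Z_0[t],\ W,\ Z_r[t],\dots,Z_r[0]\rangle$$
is a zigzag in $\mathcal F$ from $Z_0$ to $Z_r$. Inequality (6) covers the times before $t$. By (4), round $t$ loses at most $\delta\le\epsilon$ more.

2. *Otherwise,* (6) applies at all times. The map $S\mapsto S[p]=L_p\cup(S\cap J)$ preserves inclusion, so
$$\langle Z_0[0],\dots,Z_0[p],\ Z_1[p],\dots,Z_{r-1}[p],\ Z_r[p],\dots,Z_r[0]\rangle$$
is a zigzag in $\mathcal F$. Each $Z_j[p]$ equals $S[p]$ for some marked $S$, so the value is at least $\frac12-6\epsilon$. ∎

Finally, we need the scale of $\mathsf{OPT}$, which may be far below $v$. The following lemma is proved in Appendix A.

**Lemma 4.11.** *If $\mathsf{OPT}>0$, then one of the numbers $f(X)$, $f(Y)$, $f(\emptyset)$, $f(N)$, $f(\{e\})$, $f(N-e)$, for $e\in N$, lies in $[\mathsf{OPT}/n,\,2\,\mathsf{OPT}]$.*

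*Proof of Theorem 4.6.* For each positive number $c$ listed in Lemma 4.11 and each integer $0\le i\le\lceil q\ln(2n)\rceil$, run Algorithm 3 on $f/\tau$, where $\tau\triangleq nc(1-\epsilon)^i$. Return the best sequence found, or any sequence if there is no such $c$.

If $\mathsf{OPT}=0$, there is nothing to prove. Otherwise some $\tau$ lies in $[(1-\epsilon)\mathsf{OPT},\mathsf{OPT}]$. By Lemma 4.10, that run attains $(\frac12-7\epsilon)\tau\ge(\frac12-8\epsilon)\mathsf{OPT}$ with probability at least $\frac23$. Every run has $|\mathcal F|=O(q+2^{|J|}n)$, so Lemma 4.7 gives the running time. ∎

## 5 Inapproximability

We split $X$ and $Y$ into hidden matching blocks. Exchanging them block by block loses almost nothing. An algorithm that cannot find the blocks sees only a function of $|S\cap X|$ and $|S\cap Y|$, and that function dips halfway.

### 5.1 Hard Instances

Fix $c\in[0,2]$ and $\eta\in(0,1)$. Put $m\triangleq\lceil1/\eta\rceil$ and $\alpha\triangleq\eta/(7m)$. Choose a smooth $\psi:[0,\infty)\to[0,1]$ and $s_0>0$ such that

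$$\psi=0\text{ on }[0,s_0],\qquad\psi=1\text{ on }[1,\infty),\qquad|s\psi'(s)|\le\alpha,\qquad|s^2\psi''(s)|\le\alpha.$$

For example, take a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Then $\psi(s)=\chi(1+\beta\ln s)$ works for sufficiently small $\beta>0$.

For $x,y\in[0,1]^m$ with coordinate averages $\bar x,\bar y$, define

$$\sigma\triangleq\bar x+\bar y,\qquad M\triangleq\frac1m\sum_ix_iy_i,\qquad s\triangleq\sum_i\big((x_i-\bar x)^2+(y_i-\bar y)^2\big),$$

$$\Pi\triangleq(1-\psi(s))\,\bar x\bar y+\psi(s)M,$$

$$F\triangleq\sigma-c\,\Pi+\eta\sigma(6-\sigma),\qquad G\triangleq\sigma-c\,\bar x\bar y+\eta\sigma(6-\sigma).$$

Let $b$ be an even positive integer, $k\triangleq mb$, and $N=X\uplus Y$ with $|X|=|Y|=k$. Partition $X$ and $Y$ uniformly at random into blocks $X_1,\dots,X_m$ and $Y_1,\dots,Y_m$ of size $b$. Let $f(S)$ and $g(S)$ be the values of $F$ and $G$ at $x_i=|S\cap X_i|/b$ and $y_i=|S\cap Y_i|/b$. The function $g$ does not depend on the partitions.

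**Lemma 5.1.** *The construction has the following properties.*

1. *Both $f$ and $g$ are nonnegative and submodular, vanish at $\emptyset$, and have all marginal values in $[\frac{1-c}k,\frac{1+7\eta}k]$.*
2. *The instance $(f,X,Y)$ has $\mathsf{OPT}\ge1$ under each of tj, tar, and tjar.*
3. *Let $\gamma\triangleq s_0/(4m^2)$, and let a randomized algorithm make at most $\exp(\gamma n)$ oracle calls. With probability $1-o(1)$ as $b\to\infty$, its output on $(f,X,Y)$ contains a set $S$ with $|S\cap X|=k/2$ and $f(S)=g(S)$.*

*Proof.* Part (1) is a derivative computation, given in Appendix A.

(2) For $i=1,\dots,m$ in turn, exchange the elements of $X_i$ for those of $Y_i$, one at a time. Throughout, $x_i+y_i=1$ for all $i$, and at most one $x_i$ is fractional. Hence $\sigma=1$, $M\le\frac1{4m}$, and $\bar x\bar y-M=\frac s{2m}$. Since $(1-\psi(s))s\le1$,

$$\Pi=M+(1-\psi(s))\frac s{2m}\le\frac3{4m}\le\eta.$$

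So this tj sequence has value at least $1-2\eta+5\eta=1+3\eta$. Replacing each jump by an addition followed by a removal loses at most $1/k\le\eta$, by (1).

(3) Fix a set $S$. Hoeffding's inequality for sampling without replacement gives $\Pr[|x_i-\bar x|>u]\le2\exp(-2bu^2)$, and likewise for $y_i$. Taking $u^2=s_0/(2m)$, we obtain

$$\Pr[f(S)\ne g(S)]\le\Pr[s>s_0]\le4m\exp(-bs_0/m)=4m\exp(-2\gamma n).$$

Fix the algorithm's coins and run it on $(g,X,Y)$. Each step of its output changes $|S\cap X|$ by at most one, so the output contains a set $S^*$ with $|S^*\cap X|=k/2$. Neither the queries nor $S^*$ depend on the partitions. By a union bound, $f$ and $g$ agree on all of these sets with probability $1-o(1)$. In that event the algorithm produces the same output on $f$. Averaging over the coins completes the proof. ∎

### 5.2 Inapproximability Result for MaxMSReco

**Theorem 5.2.** *For all $\kappa\in(0,1]$ and $\epsilon>0$, there is $\gamma>0$ such that no randomized algorithm making at most $\exp(\gamma n)$ oracle calls finds a $(1-\frac\kappa4+\epsilon)$-approximation with probability at least $\frac12$ on every instance of MaxMSReco of total curvature at most $\kappa$.*

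*Proof.* Take $\eta\triangleq\min\{\kappa,\epsilon\}/9$ and $c\triangleq\kappa-7\eta$. By Lemma 5.1(1), $f$ and $g$ are monotone, with curvature at most $1-\frac{1-c}{1+7\eta}\le c+7\eta=\kappa$. Under tj, the set $S$ in Lemma 5.1(3) has $\bar x=\bar y=\frac12$. Its value is therefore

$$1-\tfrac c4+5\eta<1-\tfrac\kappa4+\epsilon,$$

whereas $\mathsf{OPT}\ge1$. Hence, for some choice of partitions, the algorithm fails with probability $1-o(1)$. ∎

### 5.3 Inapproximability Results for MaxUSReco

**Theorem 5.3.** *For every $\epsilon\in(0,1)$, there is $\gamma>0$ such that no randomized algorithm making at most $\exp(\gamma n)$ oracle calls finds a $(\frac12+\epsilon)$-approximation with probability at least $\frac12$ on every instance of MaxUSReco[tar]. The same holds for MaxUSReco[tjar].*

*Proof.* Take $c\triangleq2$ and $\eta\triangleq\epsilon/9$. If $\bar x=\frac12$, then $\sigma-2\bar x\bar y=\frac12$ for every $\bar y$. So the set $S$ in Lemma 5.1(3) has value at most $\frac12+8\eta<\frac12+\epsilon$, whereas $\mathsf{OPT}\ge1$. We conclude as in Theorem 5.2. ∎

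## 6 Conclusion and Open Questions

In the value oracle model, the approximation threshold is $1-\frac\kappa4$ for MaxMSReco and $\frac12$ for both versions of MaxUSReco. Three questions remain.

- Can the factor $\frac12$ be attained exactly for MaxUSReco[tar], or $\frac12-\epsilon$ in time polynomial in $n$ and $1/\epsilon$?
- Algorithm 1 makes up to $O(k^2)$ steps, while the algorithm of [11] makes at most $k$. Is value $\frac34v$ always achievable in $|X\setminus Y|$ steps?
- Is it PSPACE-hard to exceed these thresholds for explicitly represented functions?

## A Missing Proofs

*Proof of Lemma 4.11.* Write $w\triangleq\mathsf{OPT}$. Suppose that every listed number is either *small* (below $w/n$) or *large* (above $2w$). Then $f(X)$ and $f(Y)$ are large. No zigzag from $X$ to $Y$ has value above $w$, so $f(\emptyset)$ and $f(N)$ are small.

Suppose $f(\{e\})$ is large and $f(N-e)$ is small. Submodularity and nonnegativity give $f(S+e)\ge f(S)-f(N-e)$ for all $S$. Then $\langle X,X+e,\{e\},Y+e,Y\rangle$ has value above $w$, which is impossible. The same argument for $\bar f$ excludes the reverse case. So for each $e$, the two numbers are both small or both large. Let $K$ be the set of elements for which both are large.

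If $S\cap K=\emptyset$, then $f(S)<w$, because either $S=\emptyset$ or $f(S)\le\sum_{e\in S}f(\{e\})$. By complementation, $f(S)<w$ also holds if $S\supseteq K$. Thus $X$ and $Y$ each meet $K$ without containing it. Pick $x\in X\cap K$ and $y\in Y\cap K$.

If $x=y$, then $\langle X,\{x\},Y\rangle$ has value above $w$. If there is $z\in K\setminus\{x,y\}$, then so does $\langle X,\{x\},N-z,\{y\},Y\rangle$. Hence $K=\{x,y\}$ with $x\ne y$, $X\cap K=\{x\}$, and $Y\cap K=\{y\}$. In any tar sequence from $X$ to $Y$, the first step that changes the intersection with $K$ makes it $\emptyset$ or $K$. Every such sequence thus has value below $w$, a contradiction. ∎

*Proof of Lemma 5.1(1).* We treat $F$; setting $\psi\equiv0$ gives the argument for $G$. Both $\bar x\bar y$ and $M$ are at most $\sigma/2$, so $c\,\Pi\le\sigma$ and $F\ge0$. Clearly $F(0,0)=0$.

Let $C\triangleq M-\bar x\bar y=\frac1m\sum_i(x_i-\bar x)(y_i-\bar y)$, so that $\Pi=\bar x\bar y+\psi(s)C$. Let $\partial$ and $\partial'$ denote partial derivatives in any two, possibly equal, of the $2m$ coordinates. We have $\partial s/\partial x_i=2(x_i-\bar x)$ and $\partial C/\partial x_i=(y_i-\bar y)/m$, and symmetrically for $y_i$. Therefore

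$$|C|\le\frac s{2m},\qquad|\partial C|\le\frac{\sqrt s}m,\qquad|\partial s|\le2\sqrt s,\qquad|\partial\partial's|\le2,\qquad s\le\frac m2.$$

The first derivatives of $\Pi$ are

$$\partial\Pi=\big[(1-\psi)\,\partial(\bar x\bar y)+\psi\,\partial M\big]+\psi'C\,\partial s.$$

The bracket lies in $[0,\frac1m]$. The last term is at most $\alpha\sqrt s/m\le\alpha$ in absolute value. Since $cm\alpha\le\eta$ and $\sigma\in[0,2]$,

$$m\,\partial F=1-cm\,\partial\Pi+\eta(6-2\sigma)\in[1-c,\ 1+7\eta].$$

Adding an element raises one coordinate by $1/b$, which gives the stated range of marginal values.

The second derivatives are

$$\partial\partial'\Pi=\big[(1-\psi)\,\partial\partial'(\bar x\bar y)+\psi\,\partial\partial'M\big]+\psi'\big(\partial s\,\partial'C+\partial's\,\partial C+C\,\partial\partial's\big)+\psi''C\,\partial s\,\partial's.$$

The bracket is nonnegative. The remaining terms have total absolute value at most

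$$\frac{5|s\psi'|+2|s^2\psi''|}m\le\frac{7\alpha}m=\frac\eta{m^2}.$$

Hence $\partial\partial'F\le(c-2)\eta/m^2\le0$. Every partial derivative of $F$ is thus nonincreasing in every coordinate, and so $f$ is submodular. ∎
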